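\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\mm}{\mathfrak m}

\title[Optimal weight for uniqueness]{The optimal weight for uniqueness for the higher order nonlinear Schr\"odinger equation with quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the higher order nonlinear Schr\"odinger equation with the nonlinearity $|u|u$ on the real axis. Faminskii proved that weak solutions are unique if $(1+x_+)^{3/4}u$ is bounded in $L_2$. We replace $3/4$ by $3/8$ and show that this exponent is optimal: in the focusing case, for every smaller exponent there is a smooth and arbitrarily small initial function with two different global weak solutions. In particular, uniqueness fails in $L_2$.
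\end{abstract}

\maketitle

\section{Introduction. Notation. Description of main results}\label{S1}

The nonlinear Schr\"odinger equation (NLS) and the Korteweg--de~Vries equation (KdV) with quadratic nonlinearities,
$$
iu_t+u_{xx}+|u|u=0,\qquad u_t+u_{xxx}+uu_x=0,
$$
are globally well-posed in $L_2(\mathbb R)$, see \cite{Ts,B}. For KdV, weak solutions are unique without any assumption beyond boundedness in $L_2$ \cite{Zh}. Higher order NLS equations contain terms of both types and describe short pulses in optical fibers \cite{HK}. For the cubic nonlinearity their well-posedness was studied in \cite{Laurey,Staf}. Our subject is the quadratic problem
\begin{gather}
iu_t+au_{xx}+ibu_x+iu_{xxx}+\lambda|u|u+i\beta(|u|u)_x+id(x)u=0,\label{eq}\\
u(0,x)=u_0(x),\quad x\in\mathbb R,\label{ic}
\end{gather}
where $u$ is complex-valued and $a,b,\lambda,\beta,d(x)$ are real.

Let $\Pi_T=(0,T)\times\mathbb R$, $x_+=\max(x,0)$, $\|\cdot\|_p=\|\cdot\|_{L_p(\mathbb R)}$ and
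$L_2^\alpha=\{f:(1+x_+)^\alpha f\in L_2\}$. The symbol $C_w$ stands for weak continuity.

\begin{definition}
A weak solution to problem \eqref{eq}, \eqref{ic} in $\Pi_T$ is a function $u\in C_w([0,T];L_2)$ which satisfies \eqref{ic} and solves \eqref{eq} in the sense of distributions.
\end{definition}

Faminskii \cite{F} constructed global weak solutions in $L_2^\alpha$ for every $\alpha\ge0$. He proved uniqueness for $\alpha=3/4$ by the method developed for KdV in \cite{KF}. The same exponent appears in his later work on a half-line \cite{F2}. For KdV the weight can be removed with the help of Bourgain spaces, and \cite{F} poses as an open problem whether this technique applies to $(|u|u)_x$. Our main result identifies the weight that is really needed.

\begin{theorem}\label{main}
{\rm(i)} Let $\alpha\ge3/8$, $u_0\in L_2^\alpha$, $d\in L_\infty$. For every $T>0$ problem \eqref{eq}, \eqref{ic} has a weak solution $u\in C_w([0,T];L_2^\alpha)$, and it is the only weak solution in $L_\infty(0,T;L_2^{3/8})$.

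{\rm(ii)} Let $0\le\alpha<3/8$, $\beta>0$, $d\equiv0$, and let $a,b,\lambda$ be arbitrary. There exist $u_0\in C^\infty(\mathbb R)$, arbitrarily small in $L_2^\alpha\cap H^{2\alpha}$, and two global weak solutions $u^0,u^1$ to problem \eqref{eq}, \eqref{ic} such that for every $T>0$
$$
u^0,u^1\in C_w([0,T];L_2^\alpha),\qquad u^0\not\equiv u^1\ \text{ in }\Pi_T .
$$
Each of them is the limit, weakly in $L_2$ for every $t$, of solutions from {\rm(i)} whose initial functions belong to $C_0^\infty$ and converge to $u_0$ in $L_2^\alpha\cap H^{2\alpha}$.
\end{theorem}

\begin{remark}
By (ii), for $\beta>0$ and $d\equiv0$ the solution map has no continuous extension from $C_0^\infty$ to $H^s$, $0\le s<3/4$, even for small data and short times. So neither Bourgain spaces nor any other method can give well-posedness there. Part (ii) shows that $3/8$ is optimal for a theorem covering all coefficients. We do not decide whether uniqueness fails below $3/8$ when $\beta<0$.

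The existence in (i) is \cite[Theorem 3.3]{F}. When $d\ge0$ is bounded away from zero at infinity, exponential decay is obtained in \cite[Theorem 6.2]{F} for the solutions given by that construction, without using any weight. It therefore applies to the solution in (i).
\end{remark}

For the KdV equation the exponent $3/8$ goes back to Ginibre and Tsutsumi \cite{GT}; see also \cite{GTV}. Part (i) follows their idea of combining weighted dispersive and smoothing estimates, with an additional decomposition for the rough term $du$. The main new statement is (ii). The non-uniqueness theorems for periodic NLS and KdV-type equations in \cite{Ch,GMPR} concern solutions whose nonlinear term is not integrable, whereas here it has its ordinary meaning. Infinite chains of interacting scales were used to produce non-uniqueness for the Navier--Stokes equations and their dyadic models in \cite{Pa,CP}.

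The mechanism behind (ii) is as follows. A wave packet of frequency $N$, amplitude $N^{-1}$ and length $N^{1/2}$ obeys a focusing NLS equation on the unit time scale (compare \cite{KPV3,CCT}). It has norm $N^{-3/4}$ and arrives from $x\sim N^2$, which explains the number $3/8$. A slightly larger packet amplifies perturbations by a factor of about $N^{3/2}$ through the Benjamin--Feir instability \cite{BF}. We take infinitely many packets, each of which overtakes the next slower one. The collision excites the instability of the slower packet precisely when the instability of the faster one has developed. Both alternatives, ``no packet is excited'' and ``all packets are excited'', are then compatible with the same initial function. Among the tools are high-order approximate solutions in the manner of Grenier \cite{Gr}, Kato's weighted identity \cite{Kato}, the relative entropy identity \cite{Da}, a normal form correction \cite{Sh}, and a feedback term of the kind used in data assimilation \cite{AOT}.

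Let $F(u)=|u|u$, $D=-i\partial_x$ and $z_1\cdot z_2=\Re(\bar z_1z_2)$. Equation \eqref{eq} reads
$$
u_t=i\omega(D)u+(i\lambda-\beta\partial_x)F(u)-du,\qquad \omega(\xi)=\xi^3-a\xi^2-b\xi .
$$
The substitution
\begin{equation}\label{gauge}
u(t,x)=e^{i(\xi_0x+\omega(\xi_0)t)}\,\widetilde u(t,x+\omega'(\xi_0)t)
\end{equation}
replaces $(a,b,\lambda)$ by $(a-3\xi_0,0,\lambda-\beta\xi_0)$ and $d$ by a bounded function of $(t,x)$. It preserves all the spaces in Theorem~\ref{main}.

Sections \ref{S2} and \ref{S3} contain the proof of uniqueness. One packet is studied in Section~\ref{S4} and a finite chain of packets in Section~\ref{S5}. In Section~\ref{S6} we compare the chain with an exact solution and prove Theorem~\ref{main}. Elementary properties of $F$ are collected in Appendix~\ref{A}.

\section{Auxiliary linear estimates}\label{S2}

Let $S(t)=e^{-t\partial_x^3}$ and $T\le1$. Time norms are taken over $(0,T)$. Put $\mu_\alpha(x)=e^x$ for $x\le0$ and $\mu_\alpha(x)=(1+x)^\alpha$ for $x\ge0$. We use the Kenig--Ponce--Vega estimates \cite{KPV1,KPV2}
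\begin{equation}\label{kpv}
\begin{gathered}
\||D|^{1/4}Sf\|_{L^4_tL^\infty_x}+\|\partial_xSf\|_{L^\infty_xL^2_t}\le c\|f\|_2,\\
\|Sf\|_{L^4_xL^\infty_t}\le c\||D|^{1/4}f\|_2,
\end{gathered}
\end{equation}
and Kato's estimate (see \cite[Lemma 2.5]{F})
\begin{equation}\label{kato}
\|\mu_0\partial_xSf\|_{L_2(\Pi_T)}\le c\|\mu_{1/2}f\|_2 .
\end{equation}
We also use that for $m=0,1$ the kernel of $\partial_x^mS(t)$ is bounded by $ct^{-3/4}(1+|x|)^{1/4}$ for $x\le0$ and by $ct^{-3/4}e^{-x}$ for $x\ge0$; see \cite[Lemma A.2]{F}.

\begin{lemma}\label{split}
There is a decomposition $S(t)=S_1(t)+S_2(t)$ into linear operators such that $S_2f=0$ for $x<0$ and
$$
\|\mu_0Sf\|_{L^\infty_tL^2_x}+\|\mu_{1/8}S_1f\|_{L^2_tL^\infty_x}+\|\mu_{-3/8}S_2f\|_{L^2_xL^\infty_t}\le c\|\mu_0f\|_2 .
$$
\end{lemma}

\begin{proof}
The symbol of $e^xS(t)e^{-x}$ has modulus $e^{t-3t\xi^2}$. Hence
$$\|e^xS(t)f\|_2+t^{1/4}\|e^xS(t)f\|_\infty\le c\|e^xf\|_2.$$
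This settles the case of $f$ supported in $x\le0$, with $S_2f=0$.

Let $f$ be supported in $x\ge0$. The first term is controlled by unitarity. Write $f=\sum_{m\ge0}f_m$, where $f_0$ has frequencies $|\xi|\le1$ and $f_m$ has frequencies $2^{m-1}<|\xi|\le2^m$. By \eqref{kpv} and Bernstein's inequality, $\|Sf_m\|_{L^2_tL^\infty_x}\le c2^{-m/4}\|f_m\|_2$. So for $x<0$ we may take $S_1=S$. On the interval $\Omega_j=\{4^j\le1+x<4^{j+1}\}$, $j\ge0$, put $S_2f=\sum_{m\le j}Sf_m$. Then \eqref{kpv} and H\"older's inequality give
\begin{align*}
\|\mu_{1/8}S_1f\|_{L^2_tL^\infty_x(\Omega_j)}&\le c\sum_{m>j}2^{(j-m)/4}\|f_m\|_2,\\
\|\mu_{-3/8}S_2f\|_{L^2_x(\Omega_j)L^\infty_t}&\le c\,2^{-3j/4}2^{j/2}\sum_{m\le j}2^{m/4}\|f_m\|_2 .
\end{align*}
By Young's inequality the $\ell_2$ norms in $j$ of both right-hand sides are at most $c\|f\|_2$.
\end{proof}

\begin{lemma}\label{duh}
Let $\mathcal D_mg=\int_0^t\partial_x^mS(t-\tau)g(\tau)\,d\tau$, $m=0,1$. Then
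\begin{align}
\|\mu_{1/8}\mathcal D_mg\|_{L^2_tL^\infty_x}&\le c\|\mu_{3/8}g\|_{L^2_tL^1_x},\label{d1}\\
\|\mu_0\mathcal D_mg\|_{L_2(\Pi_T)}&\le c\min\bigl(\|\mu_{1/2}g\|_{L^1_tL^2_x},\|g\|_{L^1_xL^2_t}\bigr).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
We have $\mu_{1/8}(x)(1+y-x)^{1/4}\le c\mu_{3/8}(y)$ for $x\le y$, and $\mu_{1/8}(x)e^{y-x}\le\mu_{3/8}(y)$ for $x\ge y$. Thus $\|\mu_{1/8}\partial_x^mS(t)f\|_\infty\le ct^{-3/4}\|\mu_{3/8}f\|_1$, and \eqref{d1} follows from Young's inequality. The first bound in \eqref{d2} follows from Lemma~\ref{split}, \eqref{kato} and Minkowski's inequality. For the second, \eqref{kpv} and Bernstein's inequality give $\|\partial_x^mSf\|_{L^\infty_xL^2_t}\le c\|f\|_2$. By duality, $\|\mathcal D_mg(t)\|_2\le c\|g\|_{L^1_xL^2_t}$ for each $t$.
\end{proof}

\section{Uniqueness and continuous dependence}\label{S3}

\begin{theorem}\label{uniq}
Let $d\in L_\infty$, and let $u,\widetilde u$ be weak solutions with initial functions $u_0,\widetilde u_0$ and with norms at most $M$ in $L_\infty(0,T;L_2^{3/8})$. Then
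$$
\|\mu_0(u-\widetilde u)\|_{L_2(\Pi_T)}\le c(T,M)\|\mu_0(u_0-\widetilde u_0)\|_2 .
$$
\end{theorem}

\begin{proof}
By \eqref{gauge} we may assume that $a=b=0$ and $d\in L_\infty(\Pi_T)$. First let $T\le1$. Put $w=u-\widetilde u$, $Y=\|\mu_0w\|_{L_2(\Pi_T)}<\infty$ and $Y_0=\|\mu_0w(0)\|_2$. We have $F(u)-F(\widetilde u)=Vw$, where $V(t,x)$ is a real-linear map of $\mathbb C$ and $\|(1+x_+)^{3/8}V(t)\|_2\le cM$. Duhamel's formula, valid in $H^{-2}$, gives $w=w_1+w_2$ with
$$
w_1=S(t)w(0)-\mathcal D_0(dw),\qquad w_2=(i\lambda\mathcal D_0-\beta\mathcal D_1)(Vw).
$$
By \eqref{d1}, $\|\mu_{1/8}w_2\|_{L^2_tL^\infty_x}\le cMY$. Split $w_1$ by Lemma~\ref{split} and Minkowski's inequality, and add $w_2$ to the first part. We obtain $w=w'+w''$, where $w''=0$ for $x<0$ and
$$
\|\mu_0w_1\|_{L^\infty_tL^2_x}+\|\mu_{1/8}w'\|_{L^2_tL^\infty_x}+\|\mu_{-3/8}w''\|_{L^2_xL^\infty_t}\le c(M)(Y_0+Y).
$$
H\"older's inequality now yields
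$$
\|\mu_{1/2}Vw'\|_{L^1_tL^2_x}+\|Vw''\|_{L^1_xL^2_t}\le c(M)T^{1/2}(Y_0+Y).
$$
Applying \eqref{d2} to $w_2$, we get $Y\le c(M)T^{1/2}(Y_0+Y)$. Hence $Y\le Y_0$ if $T\le T_0(M)$. For larger $T$ choose $t_1\in[T_0/2,T_0]$ with $\|\mu_0w(t_1)\|_2\le(2/T_0)^{1/2}Y_0$, restart at $t_1$, and repeat finitely many times.
\end{proof}

\section{Unstable wave packets}\label{S4}

From now on $\beta>0$ and $d\equiv0$. After \eqref{gauge} with $\xi_0=\lambda/\beta$ and multiplication of $u$ by $\beta$, the equation becomes
\begin{equation}\label{red}
\mathcal Lu+F(u)_x=0,\qquad \mathcal L=\partial_t-i\omega(D),\quad \omega(\xi)=\xi^3-a\xi^2 .
\end{equation}
Fix a small $\gamma>0$, and put $\nu=\gamma^2$, $\delta=\gamma^3$, $N_{k+1}=N_k^{1+\delta}$. The number $N_1$ is chosen last and is large. The letter $C$ in an exponent denotes an absolute constant. Constants implicit in $\lesssim$, $\simeq$, $O(\cdot)$ may depend on $\gamma$ and $a$, but not on $N_1$ or on the number of packets.

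Omitting the index $k$, we set
\begin{gather*}
\Gamma=N^\delta,\quad A=\frac{2\Gamma}N,\quad \ell=\Bigl(\frac{3N-a}\Gamma\Bigr)^{1/2},\quad h=\frac1{N\ell},\quad h'=\frac1{\Gamma\ell^3},\\
\ep=N^{-\nu},\quad\sigma=N^{-3\delta},\quad v=\omega'(N),\quad\theta=Nx+\omega(N)t .
\end{gather*}
Note that $h\simeq h'\simeq N^{-3/2+\delta/2}$. Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. For $j>k$ let
$$
r_{jk}=\frac{A_j}{A_k},\qquad \eta_{jk}=\frac{2\Gamma_k\ell_j}{v_j-v_k}\simeq\frac{\Gamma_k}{\Gamma_j}h_j,
$$
and define $T_k$ by
\begin{equation}\label{Tk}
\frac9{64}\|\chi\|_2^2\,\frac{\ep_k}{\ep_{k+1}}\,\eta_{k+1,k}\,r_{k+1,k}^4\,\sigma_{k+1}^2\,e^{T_k}=\sigma_k .
\end{equation}
Then $T\simeq\ln N$, $N^{-C\delta}\le he^T\le N^{C\delta}$ and $\sigma e^{-T}\lesssim h$. Put $t_k=T_k/\Gamma_k$. The $k$th packet has center $c_k(t)=v_k(t_k-t)$ and its own variables
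$$
s=\Gamma_kt,\qquad y=(x-c_k(t))/\ell_k,\qquad Y=\ep_ky .
$$
Only $0\le s\le T_k+1$ will occur. A direct computation shows that for $u=Ae^{i\theta}\phi(s,y)$
\begin{equation}\label{env}
\begin{gathered}
\mathcal Lu+F(u)_x=A\Gamma e^{i\theta}\E(\phi),\\
\E(\phi)=\phi_s+i\phi_{yy}+h'\phi_{yyy}+2(i+h\partial_y)F(\phi).
\end{gathered}
\end{equation}
Moreover, with $\E_0(\Psi)=\Psi_s+i\Psi_{yy}+i\Psi_y^2+2ie^{\Re\Psi}$,
\begin{equation}\label{log}
e^{-\Psi}\E(e^\Psi)=\E_0(\Psi)+h'(\Psi_{yyy}+3\Psi_y\Psi_{yy}+\Psi_y^3)+2he^{\Re\Psi}(\Psi_y+\Re\Psi_y).
\end{equation}

Envelopes are measured in the norm
$$
\|w\|_\Sigma^2=\|\varpi w\|_2^2+\|w_{yy}\|_2^2,\qquad \varpi=\frac{1+Y^2}{1+h^2Y^2}.
$$
Here $|\partial_y^m\varpi|\lesssim\ep\varpi^{1/2}$ for $m\ge1$, and $|\varpi_y|\lesssim\ep/h$. Integration by parts and Sobolev's inequality give $\|\varpi^{1/2}w_y\|_2+\|w\|_{W^1_\infty}\lesssim\|w\|_\Sigma$.

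Fix a smooth function $\rho(Y)$ with $0<\rho\le1$, $\rho=1$ on $[-2,2]$ and $\rho=e^{-|Y|}$ for large $|Y|$. Let $\mathcal P$ be the algebra of trigonometric polynomials in $y$, with smooth coefficients depending on $(s,Y)$, that have two properties. First, the coefficients of the non-constant modes vanish for $|Y|\ge1$. Second, all coefficients and their $Y$-derivatives grow at most polynomially in $s\ge0$, uniformly in $Y$. Put $m_0=\lceil2/\delta\rceil$ and
$$
\psi_0=\ln\rho-2i\rho s,\qquad\psi_1=(1+i)e^{-s}\chi(Y)\cos y,\qquad\zeta_1=(1-i)\cos y .
$$

\begin{lemma}\label{series}
There are $\psi_m\in\mathcal P$ and trigonometric polynomials $\zeta_m(y)$, $2\le m\le m_0$, independent of $N$, such that $\psi=\sum_{m=0}^{m_0}\ep^m\psi_m$ and $\zeta(\tau,y)=\sum_{m=1}^{m_0}\tau^m\zeta_m(y)$ satisfy
\begin{equation}\label{ser}
\E_0(\psi)=O(N^{-2}),\qquad \tau\zeta_\tau+i\zeta_{yy}+i\zeta_y^2+2i(e^{\Re\zeta}-1)=O(|\tau|^{m_0+1})
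\end{equation}
for real $|\tau|\le1$, together with their $y$-derivatives. Moreover,
\begin{equation}\label{mass}
e^{2\Re\zeta}=1+2\tau\cos y+\tau^2\pi(y)+O(|\tau|^3),
\end{equation}
where $\pi(y)$ is a trigonometric polynomial with zero mean.
\end{lemma}

\begin{proof}
Regard $y$ and $Y$ as independent, replace $\partial_y$ by $\partial_y+\ep\partial_Y$, and expand $\E_0(\psi)$ in powers of $\ep$. The term of order zero vanishes. The term of order $m\ge1$ is $(\partial_s-\mathcal M)\psi_m-f_m$. Here $\mathcal Mf=-if_{yy}-2i\rho\Re f$, $f_1=0$, and $f_m\in\mathcal P$ is determined by the preceding terms, because $\rho,\partial_Y\psi_0\in\mathcal P$. On the real and imaginary parts of the coefficient of $\cos jy$ or $\sin jy$, the operator $\mathcal M$ acts by the matrix
$$
\begin{pmatrix}0&-j^2\\ j^2-2\rho&0\end{pmatrix}.
$$
For $j=0$ it is nilpotent. For $j\ge1$ only $\rho=1$ matters. If $j\ge2$, the eigenvalues are distinct and purely imaginary. If $j=1$, they equal $\pm1$, with eigenvectors $1\mp i$. Hence $\psi_1$ solves the equation of order one. For $m\ge2$ we obtain $\psi_m\in\mathcal P$ by integrating the component with eigenvalue $1$ from $s=+\infty$ and all other components from $s=0$. The remainder is at most $\ep^{m_0+1}$ times a power of $\ln N$.

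Similarly, $\zeta_m$ is found from an equation $(m-\mathcal M)\zeta_m=\widetilde f_m$ with $\rho=1$, and $m-\mathcal M$ is invertible on trigonometric polynomials for $m\ge2$. In particular, $(2-\mathcal M)\zeta_2=-2\sin^2y-i\cos^2y$. So $\Re\zeta_2$ has mean $-1/2$, and $\pi=2\Re\zeta_2+2\cos^2y$ has mean zero.
\end{proof}

\begin{definition}
A \emph{state} consists of real numbers $p,q$ and a smooth real function $\Theta(y)$. Its \emph{profile} is
$$
\Phi=e^\Psi,\qquad\Psi=\psi+\zeta(pe^s\chi(Y),y)+q\psi_1+i\Theta .
$$
The state is \emph{admissible} at time $s$ if
$$
|p|e^s\le N^{-2\delta},\qquad|p|+|q|+\ep|\Theta|+|\Theta'|\lesssim h,\qquad|\Theta^{(m)}|\lesssim h\ep\quad(2\le m\le5).
$$
\end{definition}

Thus $p$ is the amplitude of the unstable mode. The stable mode $\ep\psi_1$ is built into the profile so that a collision can change $p$; see Lemma~\ref{kick}. For an admissible state
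\begin{equation}\label{Psi}
|\Psi-\psi_0|+\sum_{m=1}^5|\partial_y^m\Psi|\le\Gamma^{-1},\qquad\|\Phi\|_\Sigma\lesssim\ep^{-1/2}.
\end{equation}

\begin{lemma}\label{res}
For an admissible state, $\|\E(\Phi)\|_\Sigma\le N^{C\delta}h\ep^{1/2}e^s$.
\end{lemma}

\begin{proof}
Since $\|\varpi\rho\|_2\lesssim\ep^{-1/2}$, it suffices to bound \eqref{log} by $N^{C\delta}h\ep e^s$ in $W^2_\infty$. All bounds below refer to this norm. Let $f=\Psi-\psi$. Then $\psi_y$ and $e^{\Re\psi}-\rho$ are $O(N^\delta\ep)$, while $f_y$ and $\Re f$ are $O(he^s)$. The same is true of the next two derivatives of $\psi_y$ and $f_y$. This bounds the terms of \eqref{log} containing $h$ or $h'$, and also the last two terms in
\begin{multline*}
\E_0(\Psi)=\E_0(\psi)+\bigl[f_s+if_{yy}+if_y^2+2i\rho(e^{\Re f}-1)\bigr]\\
+2i\psi_yf_y+2i(e^{\Re\psi}-\rho)(e^{\Re f}-1).
\end{multline*}
In the bracket use \eqref{ser} and $(\partial_s-\mathcal M)\psi_1=0$. What remains consists of the error $O((|p|e^s)^{m_0+1})$, terms $O(\ep he^s)$ containing derivatives of $\chi$, the term $-\Theta''$, and products $O(h^2e^s)$ containing $q$ or $\Theta'$. Each of these is $O(h\ep e^s)$.
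\end{proof}

\begin{lemma}\label{kick}
Let $s\le1$, let the state be admissible, and let $K(\varrho)$, $\varrho>0$, be a real function with $|(\varrho\partial_\varrho)^mK|\lesssim h/\ep$ for $m\le2$. Define a new state by
\begin{equation}\label{new}
p+\tfrac12\ep e^{-2s}K'(1),\qquad q-\tfrac12\ep K'(1),\qquad\Theta-K_*,
\end{equation}
where $K_*$ is the convolution of $K(\rho(\ep y))$ with a fixed even mollifier. Then the new state is admissible, and its profile satisfies
$$
\|\Phi^{\rm new}-\Phi+i\Phi K(|\Phi|)\|_\Sigma\lesssim h\ep^{1/2}.
$$
\end{lemma}

\begin{proof}
All remainders are taken in $W^2_\infty$. The first two derivatives of $K(\rho(\ep y))$ are $O(h)$ and $O(h\ep)$. This gives admissibility and $K_*=K(\rho)+O(h\ep)$. Next, $\ln|\Phi|=\ln\rho+\ep\Re\psi_1+O(\ep^2)$, and $\rho=1$ on the support of $\psi_1$. Apply Taylor's formula and the chain rule to $K\circ\exp$. Its second derivative is always multiplied by $O(\ep^2)$, so
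$$
K(|\Phi|)=K_*+\ep K'(1)e^{-s}\chi(Y)\cos y+O(h\ep).
$$
Since $-i=\frac12(1-i)-\frac12(1+i)$, we get $\Psi^{\rm new}-\Psi=-iK(|\Phi|)+O(h\ep)$. It remains to exponentiate, using $h^2\ep^{-2}\le h\ep$.
\end{proof}

We correct the profile by a function $w$ which solves an equation without loss of derivatives. Put $\nabla_hG=h^{-1/2}(G(\cdot+h^{1/2})-G)$ and consider
\begin{equation}\label{weq}
\begin{gathered}
w_s+iw_{yy}+h'w_{yyy}+2(i+h\nabla_h)G=\N-\E(\Phi),\\ G=F(\Phi+w)-F(\Phi).
\end{gathered}
\end{equation}
The term $\N$ will be a bounded affine function of $w\in L_2$ with values in $H^2$. By \eqref{A3}, the map $w\mapsto G$ is bounded on balls of $H^2$, and it is Lipschitz there in the $L_2$ metric. The contraction principle therefore gives a unique solution, continuous in $H^2$, which exists as long as it stays bounded.

\begin{lemma}\label{growth}
Let the state be admissible and $\|w\|_\Sigma\le\Gamma^{-1}$. Then
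\begin{equation}\label{gr}
\frac d{ds}\|w\|_\Sigma\le\bigl(1+O(\Gamma^{-1})\bigr)\|w\|_\Sigma+\|\N\|_\Sigma+\|\E(\Phi)\|_\Sigma .
\end{equation}
Put $\phi=\Phi+w$ and $\widetilde\phi=\chi(h^{2/3}y)\phi$. If $\N$ is supported in $|y|\le\ep^{-2}$, then
\begin{equation}\label{self}
\|\E(\phi)-\N\|_2\lesssim h^{3/2},\qquad\|\E(\widetilde\phi)-\N\|_2\lesssim h^{4/3}\ep^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A1}, $2iG=3i|\Phi|w+i\Phi^2|\Phi|^{-1}\bar w+2iR(\Phi,w)$. Perform the $L_2$ energy estimates for $\varpi w$ and $w_{yy}$. The first term is skew-symmetric. The second has operator norm $\|\Phi\|_\infty\le1+O(\Gamma^{-1})$. By \eqref{Psi}, their commutators with $\partial_y^2$ contribute $O(\Gamma^{-1}\|w\|_\Sigma)$. Further, $\|R(\Phi,w)\|_\Sigma\lesssim\|w\|_\Sigma^2$ by \eqref{A3}, and $\|h\nabla_hG\|_\Sigma\lesssim h^{1/2}\|w\|_\Sigma$. The properties of $\varpi$ give $\|[\varpi,i\partial_y^2+h'\partial_y^3]w\|_2\lesssim\ep\|w\|_\Sigma$. This proves \eqref{gr}.

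Next, $\E(\phi)-\N=2h(\partial_y-\nabla_h)G$ has $L_2$ norm $O(h^{3/2}\|G_{yy}\|_2)$. The cut-off produces additional terms supported where $|y|\simeq h^{-2/3}$, and they are $O(|\phi|+h^{2/3}|\phi_y|+h^{5/3}|\phi_{yy}|)$. There $\varpi\simeq\ep^2h^{-4/3}$. Since $\|\phi\|_\Sigma\lesssim\ep^{-1/2}$, we obtain \eqref{self}.
\end{proof}

\section{Collisions of packets}\label{S5}

Put $t_k^\pm=(1\pm\Gamma_k^{-1})t_k$ and $J_k=[t_{k+1}^+,t_k^-]$. For $j>k$ the centers $c_j$ and $c_k$ meet at a time $t_{jk}$. The definitions give
\begin{equation}\label{geo}
\begin{gathered}
\Gamma_k\bigl|[0,t_k^+]\setminus J_k\bigr|\le N_k^{-\delta^2/2},\\
t_j-t_{jk}=\frac{v_k(t_k-t_j)}{v_j-v_k}\simeq\frac{t_kN_k^2}{N_j^2}\le N_j^{-3\delta/2}t_j .
\end{gathered}
\end{equation}
A pair $j>k$ is called \emph{close} if $N_j\le N_k^{1+\gamma}$. Every index belongs to $O(1)$ close pairs, and the pair $(k+1,k)$ is close. The \emph{window} of a close pair is
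$$
I_{jk}=[t_{jk}^-,t_{jk}^+],\qquad t_{jk}^\pm=t_{jk}\pm N_j^{-3/2+\gamma}.
$$
By \eqref{geo}, $I_{jk}\subset(t_j^-,t_j)$, and all windows and all intervals $J_k$ are pairwise disjoint. Put $s_{jk}=\Gamma_kt_{jk}^+\le N_k^{-\delta^2/2}$.

Fix $n\in\mathbb N$ and $\iota\in\{0,1\}$. All indices below are at most $n$. We construct packets
$$
P_k=A_ke^{i\theta_k}\widetilde\phi_k=e^{i\theta_k}B_k(t,x-c_k(t)),\qquad\phi_k=\Phi_k+w_k,
$$
for $t<t_k^+$, and set $P_k=0$ for $t\ge t_k^+$. The function $B_k(t,\xi)$ vanishes for $|\xi|\ge N_k^{3/2}$. For $t\in J_k$ we have $c_k\ge N_k^{2-2\delta}$, and by \eqref{geo} the support of $P_k$ meets no other packet. The functions $\K$, $\kappa$, $\varphi$ used below are defined in Lemma~\ref{LA2}.

\emph{Initial values.} Let $w_k=0$, $q_k=0$, $\Theta_k=0$, and
\begin{equation}\label{init}
p_n=\iota\sigma_ne^{-T_n},\qquad p_k=-\frac{\ep_k}2\sum_je^{-2s_{jk}}K^0_{jk}\quad(k<n).
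\end{equation}
Here the sum is taken over the close pairs $(j,k)$, and
$$K^0_{jk}=\eta_{jk}\int\varphi\bigl(r_{jk}^2\rho^2(\ep_jy)\bigr)dy .$$
Let $u=u^{n,\iota}$ be the solution of \eqref{red} with initial function $\sum_kP_k(0)\in C_0^\infty$. By \cite[Theorem 3.2, Lemma 3.3]{F} it is global, continuous in $H^1$ and has constant $L_2$ norm. Moreover, $u$ and $u_x$ are locally bounded in time with values in every $L_2^\alpha$.

\emph{Evolution.} Except at the times $t_{jk}^+$, the states are constant and $w_k$ solves \eqref{weq}. We take $\N_k=0$ outside $J_k$. On $J_k$ we take (omitting $k$)
\begin{equation}\label{nudge}
\begin{gathered}
\N=\Gamma\bar\mm\Lambda(\mm Z),\qquad Z=A^{-1}e^{-i\theta}u-\widetilde\phi,\\
\mm=\rho^{1/2}e^{2i\rho s}\chi(\ep^2y),\qquad\Lambda=(1-\Gamma^{-2}\partial_y^2)^{-1}.
\end{gathered}
\end{equation}
This feedback moves the unstable part of the error $Z$ into the more regular function $w$.

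\emph{Collisions.} For a close pair write $M=N_k$, $N=N_j$, $V_0=B_k(t_{jk}^-)$, $V_1=B_j(t_{jk}^-)$, and
\begin{multline*}
\mathfrak f(\xi,\xi',\vartheta)=(iM+(N-M)\partial_\vartheta)\\
\bigl[F(V_0(\xi)+V_1(\xi')e^{i\vartheta})-F(V_0(\xi))-F(V_1(\xi'))e^{i\vartheta}\bigr].
\end{multline*}
Let $\mathfrak f_m$ be its Fourier coefficients in $\vartheta$. In particular,
\begin{equation}\label{f01}
\mathfrak f_0=iM\K(V_0(\xi),V_1(\xi')),\qquad\mathfrak f_1=iN\K(V_1(\xi'),V_0(\xi)).
\end{equation}
Let $f_m(t,x)$ be the convolution of $\mathfrak f_m$ with a fixed compactly supported mollifier in $(\xi,\xi')$, evaluated at $(x-c_k,x-c_j)$. Put
$$
\xi_m=M+m(N-M),\qquad\Omega_m=-m(m-1)(N-M)^2(\xi_m+M+N-a).
$$
For $m\ne0,1$ we have $|\Omega_m|\gtrsim m^2N^2M$, and we set $g_m=if_m/\Omega_m$. For $m=0,1$ let $g_m$ solve $(\partial_t-\omega'(\xi_m)\partial_x)g_m=-f_m$ with $g_m(t_{jk}^-)=0$. Define
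$$
g=\sum_{|m|\le N^{1/10}}g_me^{i\theta_k+im(\theta_j-\theta_k)}\quad\text{on }[t_{jk}^-,t_{jk}^+),
$$
and $g=0$ outside the windows. Let
$$
K_{jk}(\varrho)=\eta_{jk}\int\kappa\bigl(\varrho,r_{jk}|\widetilde\phi_j(\Gamma_jt_{jk}^-,y)|\bigr)\,dy .
$$
At the time $t_{jk}^+$ we add to $\phi_k$ and $\phi_j$, respectively,
$$
\Delta_k=-i\Phi_kK_{jk}(|\Phi_k|),\qquad\Delta_j=A_j^{-1}g_1(t_{jk}^+,c_j+\ell_jy).
$$
The state of packet $k$ is changed by \eqref{new} with $K=K_{jk}$, and the state of packet $j$ is kept. The identity $\phi=\Phi+w$ then determines the jumps of $w_k$ and $w_j$.

Finally, put
$$
U=\sum_kP_k+g,\qquad z=u-U,\qquad E(t)=\int W|z|^2dx .
$$
Here $W$ is a smooth function with $W'>0$, $W=e^{2x}$ for $x\le-1$, and $W=(1+x)^{9/4+\nu}$ for $x\ge0$. We shall prove that
\begin{equation}\label{H}
\|w_k\|_\Sigma\le h_k\ep_k^{1/4}e^{\Gamma_kt}\ \ (t<t_k^+),\qquad E(t)+\int_0^t\!\!\int W'|z_x|^2dxd\tau\le1
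\end{equation}
on $[0,t_1^-]$. In the next two lemmas \eqref{H} is assumed on an interval $[0,t^*)$. Their conclusions hold up to $t^*$, including a possible jump at $t^*$. Note that \eqref{H} implies $\|w_k\|_\Sigma\le\ep_k^{1/5}\le\Gamma_k^{-1}$.

\begin{lemma}\label{relay}
All states are admissible. Once all the windows $I_{jk}$, $j>k$, have passed, the number $\widehat p_k=p_ke^{T_k}/\sigma_k$ satisfies $|\widehat p_k-\iota|\le1/8$.
\end{lemma}

\begin{proof}
We use downward induction on $k$, starting from $\widehat p_n=\iota$. Let $(j,k)$ be close. By the induction hypothesis and \eqref{Psi}, $\|\widetilde\phi_j\|_1\lesssim\ep_j^{-1/2}\|\phi_j\|_\Sigma\lesssim\ep_j^{-1}$. Hence \eqref{A5} gives
\begin{equation}\label{Kb}
|K^0_{jk}|+|(\varrho\partial_\varrho)^mK_{jk}|\lesssim\eta_{jk}/\ep_j\lesssim h_k/\ep_k,\qquad m\le2 .
\end{equation}
So Lemma~\ref{kick} applies, and state $k$ is admissible for $s\le1$. After the last window, by \eqref{init},
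\begin{equation}\label{pk}
p_k=\frac{\ep_k}2\sum_je^{-2s_{jk}}\bigl(K_{jk}'(1)-K_{jk}^0\bigr).
\end{equation}

Let $r=r_{jk}$ and $\tau=p_j\exp(\Gamma_jt_{jk}^-)$. By \eqref{geo}, $\tau=\widehat p_j\sigma_j(1+O(N_j^{-\delta}))$. At the time $t_{jk}^-$, the function $|\widetilde\phi_j|$ differs from $\rho\exp\Re\zeta(\tau\chi,y)$ by $O(\ep_j^{-1/2})$ in $L_1$. Therefore
$$
\frac{K_{jk}'(1)-K^0_{jk}}{\eta_{jk}}=\int\bigl[\varphi(r^2e^{2\Re\zeta})-\varphi(r^2)\bigr]dy+O(r^2\ep_j^{-1/2}).
$$
Insert \eqref{mass} and expand $\varphi$ to second order. A trigonometric polynomial with zero mean, multiplied by a power of $\chi(\ep_jy)$, has integral $O(1)$. Since $\ep_j^{1/2}\le\sigma_j^3$, we obtain
$$
K_{jk}'(1)-K^0_{jk}=\frac{\eta_{jk}}{\ep_j}\Bigl[r^4\varphi''(r^2)\|\chi\|_2^2\,\tau^2+O(r^2\sigma_j^3)\Bigr],\qquad\varphi''(r^2)=\frac9{32}+O(r^2).
$$
For $j=k+1$ we have $r^2+r^{-2}\sigma_j\lesssim N_k^{-\delta}$. For $j\ge k+2$ the numbers $r$ and $\sigma_j$ are smaller than for $j=k+1$, and $\eta_{jk}/\ep_j$ is smaller by a factor $O(N_k^{-\delta})$. Thus \eqref{pk} and \eqref{Tk} yield the basic recursion
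$$
\widehat p_k=\widehat p_{k+1}^{\,2}+O(N_k^{-\delta^2/2}).
$$
As $\iota^2=\iota$, it follows that $|\widehat p_k-\iota|\lesssim\sum_{j\ge k}3^{j-k}N_j^{-\delta^2/2}$. This is at most $1/8$ for large $N_1$. In particular, $|p_k|e^s\lesssim\sigma_k$ for $s\le T_k+1$, so the state remains admissible.
\end{proof}

\begin{lemma}\label{coll}
Between its jumps the function $U$ satisfies
$$
\mathcal LU+F(U)_x=\sum_kA_k\Gamma_ke^{i\theta_k}\N_k+\mathcal R,
$$
where
$$
\int\|W^{1/2}\mathcal R\|_2\,dt+\sum_{\rm jumps}\|W^{1/2}\Delta U\|_2\lesssim\sum_jjN_j^{-\nu}.
$$
Moreover, $\|g\|_{H^2}\le1$.
\end{lemma}

\begin{proof}
Let $j\ge k$. Call an error \emph{negligible} for $(j,k)$ if it is supported in $x\le N_k^2$ and is $O(N_k^{-9/4}N_j^{-2\nu})$ in $L^1_tL^2_x$ (in $L_2$, for a jump). Its weighted norm is then $O(N_j^{-\nu})$. The support condition holds for all errors below, because $c_k\lesssim t_kN_k^2$ and, for a close pair, $N_j^{3/2}\le N_k^{7/4}$.

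\emph{Single packets.} By \eqref{env} and \eqref{self}, the residual of $P_k$, apart from the term with $\N_k$, is $O(N_k^{-11/4+C\nu})$. This is negligible for $(k,k)$. At the time $t_k^+$ the packet lies in $x\le-N_k$, so its removal is exponentially small in the weighted norm.

\emph{Interactions outside the windows.} Since $F'$ is Lipschitz,
\begin{equation}\label{pairs}
\Bigl|\partial_x\Bigl[F\Bigl(\sum P_k\Bigr)-\sum F(P_k)\Bigr]\Bigr|\lesssim\sum_{j\ne k}|P_j||\partial_xP_k| .
\end{equation}
By \eqref{Psi} and \eqref{H} each packet satisfies
\begin{equation}\label{B}
N\|B\|_\infty+N^{\frac32}\|B_\xi\|_\infty+N^{\frac34}\|B\|_2+N^{\frac54}\|B_\xi\|_2+N^{-\frac14}\|\xi^2B\|_2\le N^{C\nu}.
\end{equation}
Let $N=N_j>M=N_k$. The terms of \eqref{pairs} in which an envelope is differentiated are $O(N^{-3/4+C\nu}M^{-3/2})$ in $L_2$. The supports overlap during a time $O(N^{-1/2})$, so these terms are negligible. The other terms are $O(N|P_jP_k|)$. Using \eqref{B} and $|c_j-c_k|\le|x-c_j|+|x-c_k|$, we find
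\begin{equation}\label{tail}
N\|P_jP_k\|_2\le N^{1/4+C\nu}M^{-1}\bigl(1+N^{3/2}|t-t_{jk}|\bigr)^{-2}.
\end{equation}
The integral in $t$ is $O(M^{-9/4}(M/N)^{5/4}N^{C\nu})$. This is negligible if the pair is not close, since $\nu=\gamma^2$. For a close pair the integral outside $I_{jk}$ gains a factor $N^{-\gamma}$ and is also negligible.

\emph{Inside a window.} Write $N^{c+}$ for $N^{c+C\gamma}$. Applying \eqref{pairs} with $P_j+P_k$ as one summand, we are left with
$$
f=\partial_x[F(P_j+P_k)-F(P_j)-F(P_k)]
$$
and with the terms containing $g$. For both packets $\N=0$ in the window, so \eqref{self} gives $\|\phi_s\|_{H^{-1}}+\|\phi\|_{H^2}\le N^{C\nu}$. By interpolation, $\phi$ varies by at most $N^{-1+}$ in $L_2$ during the window. Freezing the envelopes and dropping their derivatives, we get
$$
\|f-e^{i\theta_k}\mathfrak f(x-c_k,x-c_j,\theta_j-\theta_k)\|_2\le N^{-7/4+}.
$$
The Lipschitz continuity of $F'$ also gives
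$$
|\mathfrak f|+|\mathfrak f_\vartheta|\le N^{0+}(|V_0|+|V_1|),\qquad|\nabla_{\xi,\xi'}\mathfrak f|\le N^{0+}(|V_0'|+|V_1'|).
$$
The Fourier sum of order $m$ of a function with Lipschitz constant $1$ approximates it within $O(m^{-1}\ln m)$. So truncation to $|m|\le N^{1/10}$ costs $N^{-17/20+}$ in $L_2$. By \eqref{B}, $\|f_m\|_2\le N^{-3/4+}$. The mollification error of each coefficient, and the $(\xi,\xi')$-derivatives of orders $1,2,3$ of the mollified coefficient, are at most $N^{-5/4+}$ in $L^2_x$.

The operator $\mathcal L$ acts on the amplitude of the $m$th term of $g$ as
$$
i\Omega_m+\partial_t-\omega'(\xi_m)\partial_x+i(3\xi_m-a)\partial_x^2+\partial_x^3 .
$$
Applied to $g_m$, it gives $-f_m$ with an $L_2$ error $N^{-9/4+}$ if $m\ne0,1$, and $N^{-7/4+}$ if $m=0,1$. Consequently,
$$
\|\mathcal Lg+f\|_2\le N^{-17/20+},\qquad\|g\|_{H^m}\le N^{m-9/4+}\quad(m\le2).
$$
The packets with index greater than $j$ have already been removed, so $\|U\|_{W^1_\infty}\le N^{0+}$. Hence $\|\partial_x(F(U)-F(U-g))\|_2\le N^{-5/4+}$. Multiplied by $|I_{jk}|$, these errors are at most $N^{-9/4-1/10+}$, which is negligible.

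\emph{Endpoints of a window.} The terms of $g$ with $m\ne0,1$ have total norm at most $N^{-15/4+}$. So the jump at $t^-_{jk}$ is negligible, and at $t^+_{jk}$ only $g_0$ and $g_1$ matter.

The function $g_0(t_{jk}^+)$ is the integral of $-f_0$ over $I_{jk}$ at fixed $\xi=x-c_k$. Removing the mollifier costs $N^{-11/4+}$. Extending the integral to all $t$ produces a negligible error, by \eqref{tail} for the frozen envelopes and $|\K(z_1,z_2)|\lesssim|z_1z_2|$. By \eqref{f01} the result is
$$
-\frac{iM}{v_j-v_k}\int\K(V_0(\xi),V_1(\xi'))\,d\xi'=-iA_k\widetilde\phi_kK_{jk}(|\widetilde\phi_k|)\big|_{t=t_{jk}^-}.
$$
By \eqref{Kb}, the map $\phi\mapsto\phi K_{jk}(|\phi|)$ has Lipschitz constant $O(h_k/\ep_k)$. Also, $\widetilde\phi_k$ at $t_{jk}^-$ differs from $\Phi_k$ just before $t_{jk}^+$ by at most $N^{-1+}$ in $L_2$. Thus $g_0(t_{jk}^+)-A_k\Delta_k$ is negligible.

The equality $g_1(t_{jk}^+)=A_j\Delta_j$ holds by definition. From $|\mathfrak f_1|\le N^{0+}|V_1(\xi')|$ and $\|\partial_x^2g_1\|_2\le N^{-11/4+}$ we get
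\begin{equation}\label{Dj}
\|\Delta_j\|_\Sigma\le N_j^{-1+}.
\end{equation}
The same bound holds for $\|\varpi_k\Delta_k\|_2$. Therefore multiplication of $\Delta_j$ and $\Delta_k$ by the cut-offs $\chi(h^{2/3}y)$ causes a negligible error. So the jump of $U$ at $t_{jk}^+$ is negligible.
\end{proof}

\section{Non-uniqueness}\label{S6}

The decisive point is that, thanks to the feedback, the error $z$ is not amplified by the instability.

\begin{lemma}\label{boot}
If $\gamma$ is small and $N_1$ is large, then for all $n$ and $\iota$ the construction of Section~\ref{S5} is defined on $[0,t_1^-]$ and satisfies \eqref{H}.
\end{lemma}

\begin{proof}
At $t=0$ we have $w_k=0$ and $z=0$. There are finitely many jumps, and the quantities in \eqref{H} are continuous between them. It therefore suffices to assume \eqref{H} on $[0,t^*)$ and to improve both bounds by a factor $1/2$ on $[0,t^*]$.

\emph{Step 1: the functions $w_k$.} We omit the index $k$. On $J_k$ we have $z=Ae^{i\theta}Z$ on the interval $|y|\le h^{-2/3}$. All norms of $Z$ are taken over this interval. On it $W=W(c_k)(1+O(N^{-1/4}))$. Put $\mathcal W=A^2\ell\,W(c_k(t))$. Since $N^{2-2\delta}\le c_k\le N^2$,
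\begin{equation}\label{Z}
N^{3+2\nu-C\delta}\le\mathcal W\le N^{3+C\nu},\qquad\|Z\|_2\lesssim\mathcal W^{-1/2}\le N^{C\delta}h\ep .
\end{equation}
Hence $\|\N\|_\Sigma\lesssim\Gamma^3\|Z\|_2\le N^{C\delta}h\ep$. When the packet is overtaken, $w$ jumps by $O(h\ep^{1/2})$, by Lemma~\ref{kick}. When it overtakes another packet, $s\ge T-1$, and the jump is at most $h\ep^{1/2}e^s$, by \eqref{Dj}. Since $s\lesssim\ln N$, Lemma~\ref{res}, \eqref{gr} and Gronwall's inequality give
$$
\|w\|_\Sigma\le N^{C\delta}h\ep^{1/2}e^s\le\tfrac12h\ep^{1/4}e^s .
$$

\emph{Step 2: the weighted identity.} Apply the linear identity \cite[Lemma 2.5]{F} to $z$ and use \eqref{A4}. Between the jumps we obtain
\begin{multline*}
E'+3\int W'|z_x|^2dx=\int\bigl(W'''|z|^2+2aW'\Im(z_x\bar z)+2W'H(U,z)\bigr)dx\\
-2\int WU_x\cdot R(U,z)\,dx-2\int Wz\cdot\Bigl(\sum_kA_k\Gamma_ke^{i\theta_k}\N_k+\mathcal R\Bigr)dx .
\end{multline*}
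We have $\|U\|_\infty+\|z\|_2+\|g_x\|_\infty\lesssim1$ and $|W''|+|W'''|\lesssim W'\lesssim W$. Moreover,
$$\int W'|z|^3dx\le\|z\sqrt{W'}\|_\infty\|z\sqrt{W'}\|_2\|z\|_2.$$
By Sobolev's and Young's inequalities, the first integral on the right is therefore at most $2\int W'|z_x|^2dx+O(E)$. Using $E\le1$, we arrive at
\begin{equation}\label{en}
E'+\int W'|z_x|^2dx\le O(1)+2\|W^{1/2}\mathcal R\|_2+\sum_k\mathcal I_k,
\end{equation}
where
$$
\mathcal I_k=-2\int W\bigl(\partial_xP_k\cdot R(U,z)+z\cdot A_k\Gamma_ke^{i\theta_k}\N_k\bigr)dx .
$$
Outside $J_k$ we have $|\mathcal I_k|\lesssim\|\partial_xP_k\|_\infty\lesssim\Gamma_k$. By \eqref{geo} this contributes $O(N_k^{-\delta^2/2})$ to the time integral.

\emph{Step 3: the term $\mathcal I_k$ on $J_k$.} Again omit $k$, and put $Q=\mm Z$. We have $\partial_xP=2\Gamma e^{i\theta}(i\widetilde\phi+O(h))$ and $\widetilde\phi=\rho e^{-2i\rho s}+O(\Gamma^{-1})$. The map $\phi\mapsto\bar\phi^2/|\phi|$ is Lipschitz, so its value at $\widetilde\phi$ is $\mm^2+O(\Gamma^{-1})$. Thus \eqref{A2} and \eqref{nudge} give
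\begin{equation}\label{Ik}
\mathcal I_k=-2\Gamma\mathcal W\Bigl[\Im\int Q^2dy+\Gamma\int\bar Q\Lambda Q\,dy\Bigr]+O(1+\Gamma\|Z\|_\infty).
\end{equation}

On the support of $\mm$ we have $\E(\phi+Z)=0$. Subtract $\E(\phi)$, multiply by $\mm$, and use \eqref{self}. The function $\mm$ and its derivatives are bounded, so
$$
Q_s+iQ_{yy}+h'Q_{yyy}=G_0+\partial_yG_1+\partial_y^2G_2,
$$
where
$$
\|G_0\|_2+\Gamma\|G_1\|_2+\Gamma^2\|G_2\|_2\lesssim\Gamma(1+\|Z\|_\infty)\|Z\|_2+h^{3/2}.
$$
Here $G_2=3h'\mm_yZ$, and the feedback is included in $G_0$.

Consider the quadratic form $\mathcal B=\int Q\Lambda Q\,dy$, without complex conjugation. Note that $\int Q_{yyy}\Lambda Q\,dy=0$ and $-\partial_y^2\Lambda=\Gamma^2(1-\Lambda)$. Also, $\partial_y^m\Lambda$ has norm at most $\Gamma^m$ in $L_2$ for $m\le2$. Hence
$$
\mathcal B_s=2i\Gamma^2\Bigl(\int Q^2dy-\mathcal B\Bigr)+O\bigl(\Gamma(1+\|Z\|_\infty)\|Z\|_2^2+h^{3/2}\|Z\|_2\bigr).
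$$
Furthermore,
$$
|\mathcal B|\le\|Q\|_2\|\Lambda Q\|_2\le\Gamma\int\bar Q\Lambda Q\,dy+\Gamma^{-1}\|Q\|_2^2 .
$$
Substitute these two relations into \eqref{Ik}. By \eqref{Z}, $\mathcal W\|Z\|_2^2\lesssim1$ and $h^{3/2}\mathcal W^{1/2}\le1$, so
$$
\mathcal I_k\le\Gamma^{-2}\mathcal W\frac d{dt}\Re\mathcal B+O(1+\Gamma\|Z\|_\infty).
$$

Integrate this inequality over a subinterval of $J_k\cap[0,t^*)$. The function $\mathcal W$ is monotone and $\mathcal W|\mathcal B|\lesssim1$. After integration by parts the first term thus contributes $O(\Gamma^{-2}\ln N)$. On the packet $W'\ge N^{5/2-3\delta}$ and $\Gamma|Z|=N|z|/2$. So Sobolev's inequality and \eqref{H} give $\int\Gamma\|Z\|_\infty dt\le N^{-1/5}$. Since $|J_k|\le t_k$, the integral of $\mathcal I_k$ is bounded above by $O(N^{-\delta^2/2})$.

Finally, integrate \eqref{en}, add the jumps and apply Lemma~\ref{coll}:
$$
E(t)+\int_0^t\!\!\int W'|z_x|^2dxd\tau\lesssim t_1+\sum_k\bigl(kN_k^{-\nu}+N_k^{-\delta^2/2}\bigr).
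$$
The right-hand side tends to zero as $N_1\to\infty$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from \cite[Theorem 3.3]{F} and Theorem~\ref{uniq}.

For (ii) it suffices to consider equation \eqref{red}. By \eqref{B},
$$
\|P_k(0)\|_{L_2^\alpha}+\|P_k(0)\|_{H^{2\alpha}}\le N_k^{2\alpha-3/4+C\nu}.
$$
Choose $\gamma$ so small that the exponent is negative. By \eqref{init}, $P_k(0)$ does not depend on $n$ or $\iota$ as soon as $N_n>N_k^{1+\gamma}$. Hence both sequences $u^{n,0}(0)$ and $u^{n,1}(0)$ converge in $L_2^\alpha\cap H^{2\alpha}$ to the same function $u_0$. This function is a locally finite sum of smooth packets, and its norm tends to zero as $N_1\to\infty$.

By the a priori estimates \cite[(3.54), (3.55)]{F}, for every $T$ the functions $u^{n,\iota}$ are bounded in $L_\infty(0,T;L_2^\alpha)\cap L_2(0,T;H^1_{\rm loc})$, and their time derivatives are bounded in $L_\infty(0,T;H^{-3})$. Along a subsequence, $u^{n,\iota}\to u^\iota$ strongly in $L_{2,\rm loc}$ and weakly in $L_2$ for each $t\ge0$. The limits are global weak solutions with initial function $u_0$, and they belong to $C_w([0,T];L_2^\alpha)$ for every $T$.

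It remains to distinguish them. Fix $k$, let $n\ge k$ and $t=t_k^-$, and omit the index $k$. Then $s=T-T/\Gamma$. On the interval $|Y|\le1$ we have $A^{-1}e^{-i\theta}u^{n,\iota}=\Phi+w+Z$, where $\|w+Z\|_2\le1$ by \eqref{H} and \eqref{Z}, and
$$
e^{2is}\Phi=1+\widehat p_k\sigma(1-i)\chi(Y)\cos y+O(\sigma N^{-\delta/2}).
$$
Consider the bounded real-linear functional on $L_2$
$$
X_k(f)=\frac{2\ep}{A\sigma\|\chi\|_2^2}\Re\int e^{2is-i\theta}f(c_k+\ell y)\,\chi(\ep y)\cos y\,dy .
$$
It does not depend on $n$ or $\iota$, and $X_k(u^{n,\iota}(t_k^-))=\widehat p_k+O(N^{-\delta/2})$. By Lemma~\ref{relay} and weak convergence, $|X_k(u^\iota(t_k^-))-\iota|\le1/4$. Therefore $u^0(t_k^-)\ne u^1(t_k^-)$ for every $k$. Since $t_k^-\to0$ and the solutions are weakly continuous, they differ in every strip $\Pi_T$.
\end{proof}

\appendix
\section{}\label{A}

The map $F$ is the gradient of $|u|^3/3$ on $\mathbb C=\mathbb R^2$. Its derivative is symmetric and globally Lipschitz, and
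\begin{equation}\label{A1}
F'(u)z=\frac32|u|z+\frac{u^2}{2|u|}\bar z .
\end{equation}
Put $R(u,z)=F(u+z)-F(u)-F'(u)z$, so that $|R(u,z)|\lesssim|z|^2$.

\begin{lemma}\label{LA1}
For all $u,z\in\mathbb C$,
\begin{equation}\label{A2}
iu\cdot R(u,z)=\tfrac12\Im(\bar u^2z^2/|u|)+O(|z|^3).
\end{equation}
If $\Phi=e^\Psi$, $|\Psi_y|+|\Psi_{yy}|\le1$ and $w\in H^2$, then almost everywhere
\begin{equation}\label{A3}
|\partial_y^2R(\Phi,w)|\lesssim|w|^2+|w_y|^2+|w||w_{yy}| .
\end{equation}
If $U,z\in H^1$, then
\begin{equation}\label{A4}
z\cdot(F(U+z)-F(U))_x=H(U,z)_x+U_x\cdot R(U,z),
\end{equation}
where $H(U,z)=z\cdot F(U+z)-\frac13|U+z|^3+\frac13|U|^3=O((|U|+|z|)|z|^2)$.
\end{lemma}

\begin{proof}
We have $R(u,z)=F(u)R(1,z/u)$. For $u=1$ the left-hand side of \eqref{A2} equals $(|1+z|-1)\Im z=\Re z\Im z+O(|z|^3)$, and the general case follows by scaling. Next, the derivatives of $R(1,z)$ of order $m\le2$ are $O(|z|^{2-m})$. Also, for $m\le2$,
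$$|\partial_y^mF(\Phi)|\lesssim|\Phi|^2,\qquad |\Phi||\partial_y^m(w/\Phi)|\lesssim\sum_{j\le m}|\partial_y^jw|.$$
Leibniz' rule now gives \eqref{A3}. Identity \eqref{A4} follows by differentiating $H$ and using the symmetry of $F'$. The bound for $H$ is Taylor's formula at the point $U+z$.
\end{proof}

\begin{lemma}\label{LA2}
The function
$$
\K(z_1,z_2)=\frac1{2\pi}\int_0^{2\pi}F(z_1+z_2e^{i\vartheta})\,d\vartheta-F(z_1)
$$
has the form $z_1\kappa(|z_1|,|z_2|)$, where $\kappa$ is real and
\begin{equation}\label{A5}
|(\varrho\partial_\varrho)^m\kappa(\varrho,r)|\lesssim r,\qquad m\le2 .
\end{equation}
For $r<1$ we have $\partial_\varrho\kappa(1,r)=\varphi(r^2)$, where $\varphi(t)=-\frac34t+\frac9{64}t^2+\cdots$ is analytic in the unit disk.
\end{lemma}

\begin{proof}
The form of $\K$ follows from the equivariance of $F$ under rotations and complex conjugation. Since $\K(0,r)=0$ and $F'$ is Lipschitz, we have $|\partial_\varrho\K|\lesssim r$, $|\K|\lesssim\varrho r$ and $|\partial_\varrho^2\K|\lesssim1$. The third derivatives of $F(z)$ are $O(1/|z|)$, so $|\partial^2_\varrho\K|\lesssim r/\varrho$ for $\varrho\ge2r$. These bounds give \eqref{A5}. For $r<\varrho$, writing $F(z)=z^{3/2}\bar z^{1/2}$, we find
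$$
\kappa(\varrho,r)=\sum_{m\ge1}\binom{3/2}m\binom{1/2}m\frac{r^{2m}}{\varrho^{2m-1}}=\frac{3r^2}{4\varrho}-\frac{3r^4}{64\varrho^3}+\cdots .
$$
Differentiation at $\varrho=1$ completes the proof.
\end{proof}

\end{document}
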